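\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thmA}{Theorem \ref{main}}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\pe}{\mathcal{P}}
\newcommand{\kp}{K_{\mathcal{P}}}

\begin{document}

\title[Taut reductions and weakly $G$-slim complexes]{Taut reductions and a direct proof of slimness for weakly $G$-slim complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using three theorems of Howie on one-relator products, Barreto and Minian argued that a weakly $H$-slim presentation complex with left-orderable fundamental group is slim, and so has non-positive immersions. We show that this statement needs a correction: the complex of $\langle a,b,t\mid b,\ a^{-2}bababab\rangle$ satisfies its hypotheses and neither of its conclusions. We then prove the theorem for taut reductions, which is exactly the case in which the key step of the original argument holds. The proof is elementary. It replaces Howie's three theorems by one induction and one maximal choice, and it shows that the orderability hypothesis can be removed. We also recover the applications to Adian and LOT presentations, and a corrected form of the criterion for generalized Wirtinger presentations.
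\end{abstract}

\maketitle

\section{Introduction}

A locally injective map of $2$-complexes is called an immersion. Following Wise, a $2$-complex $X$ is said to have non-positive immersions if every finite connected complex of positive Euler characteristic that immerses in $X$ is contractible. The fundamental group of such a complex is locally indicable \cite{wi} and homologically coherent \cite{jl}. The property was established for torsion-free one-relator presentations by Helfer and Wise \cite{hw} and by Louder and Wilton \cite{lw}, and Howie and Short obtained a version for one-relator products \cite{hs}. It is not a homotopy invariant, since it fails for some contractible complexes \cite{cw,fi}.

The proof of Helfer and Wise goes through slim complexes. In the universal cover of a slim complex each $2$-cell has a least edge of its own, which it crosses only once. Barreto and Minian \cite{bm} introduced weakly $H$-slim complexes, in which the edges are ordered in some regular $H$-covering and the least edge of a $2$-cell is only required to determine a simple elementary reduction. Their main theorem \cite[Theorem 2.10]{bm} states that a weakly $H$-slim presentation complex with left-orderable fundamental group is slim, and hence has non-positive immersions. Its proof rests on three theorems of Howie about one-relator products of locally indicable groups: the Freiheitssatz \cite[Theorem 4.3]{h81}, the local indicability theorem \cite[Theorem 4.2]{h82} and the subword theorem \cite[Corollary 3.4]{h82}.

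The aim of this article is to give a simpler proof. We do not prove the statement as printed, because \emph{with the definitions of \cite{bm} it is false}. The complex of
\[
\langle a,b,t\mid b,\ a^{-2}bababab\rangle
\]
is weakly $\Z$-slim and has fundamental group $\Z$, but a finite connected complex of Euler characteristic $2$ immerses in it (Example \ref{counter}). The error lies in \cite[Lemma 2.5]{bm}. There the subword theorem is quoted without the hypothesis, present in \cite[Definition 7.1 and Lemma 7.2]{hw}, that no homotopy lowers the number of times the attaching path crosses the new edge. We call a reduction with this property \emph{taut}. Restoring this hypothesis, we prove the following.

\begin{thmA}
Let $X$ be a connected $2$-complex which is weakly $H$-slim with taut reductions. Then $X$ is slim and has non-positive immersions.
\end{thmA}

Tautness is equivalent to the property of lifted $2$-cells on which the proof in \cite{bm} depends (Remark \ref{sharp}), so the theorem covers every case in which that proof is valid. It does not assume that $\pi_1X$ is left-orderable.

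The simplification is that no theorem about one-relator products is needed. If a lifted $2$-cell crosses an edge twice, this already happens in a finite complex with vanishing first Betti number. A maximal choice makes that complex staggered (Proposition \ref{once}), and an induction on the number of $2$-cells then excludes the double crossing (Lemma \ref{collapse}). When $\pi_1X$ is left-orderable, as in \cite{bm}, we use only covering spaces and folding of graphs. To remove that hypothesis we also use the theorem of Burns and Hale that locally indicable groups are left-orderable \cite{bh}.

The techniques have well known sources. The maximal choice is a form of Howie's tower method \cite{h81,h82}, and Lemma \ref{collapse} adapts his collapsing argument for staggered complexes \cite{h87} (see also \cite{hrw}). Our point is that it suffices to run this argument once, on all the reductions together. The lexicographic order in the proof of Theorem \ref{main} is essentially that of \cite{bm} (compare \cite[Proposition 2.4]{hw}). Apart from \cite{bm}, the closest result is \cite[Corollary 7.6]{hw}, by which a complex built from a vertex by simple taut steps is slim. Its proof also relies on Howie's theorems.

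Section \ref{secmain} contains the proof. In Section \ref{secwirt} we give the counterexample and repair the criterion of \cite{bm} for generalized Wirtinger presentations. In Section \ref{secadian} we check that its applications to Adian presentations and labelled oriented trees remain true.

\section{Taut reductions and weakly $G$-slim complexes}\label{secmain}

All complexes and maps are combinatorial: $2$-cells are polygons attached along closed edge paths, and maps send edges to edges and polygons isomorphically to polygons. A cell \emph{lies over} its image. We write $\partial_pR$ for the attaching path of a $2$-cell $R$, and $\partial R$ for the graph that this path covers. Homotopies of closed paths are free. An $H$-covering is a connected regular covering with deck group $H$.

\begin{definition}\label{slim}
Let $Z\to X$ be an $H$-covering. An $H$-invariant preorder on the edges of $Z$ is \emph{admissible} if, for every $2$-cell $R$, some edge $\min R$ of $\partial R$ is strictly smaller than all its other edges, and the map $R\mapsto\min R$ is injective. The complex $X$ is \emph{slim} if its universal cover has an admissible preorder such that each $\partial_pR$ crosses $\min R$ exactly once.
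\end{definition}

\begin{remark}
In \cite{bm} (and, with the order reversed, in \cite{hw}) one asks instead that $\partial R$ have a unique strictly minimal edge $\min R$, and that
\begin{equation}\label{triangular}
R'\neq R\ \text{ and }\ \min R'\subseteq\partial R\quad\Longrightarrow\quad\min R'>\min R .
\end{equation}
Admissible preorders have these properties. Conversely, given these properties, the relations ``$\min R$ precedes every other edge of $\partial R$'' have no cycle by \eqref{triangular}. They therefore generate an admissible partial order with the same edges $\min R$, and the two formulations are interchangeable.
\end{remark}

\begin{definition}
Let $W=T\cup e\cup R$ be obtained from $T$ by adding an edge $e$ and a $2$-cell $R$. The pair $(W,T)$ is an \emph{$(R,e)$-elementary reduction} if $\partial_pR$ cannot be homotoped into $T$ within $T\cup e$. It is \emph{simple} if $\partial_pR$ is not homotopic in $T\cup e$ to a proper power. It is \emph{taut} if $\partial_pR$ is not homotopic in $T\cup e$ to a path that crosses $e$ fewer times. A pair $(T\cup e,T)$ also counts as a simple elementary reduction.
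\end{definition}

A subcomplex $W\subseteq Z$ is a \emph{simple reduction} of $Z$ if countably many simple elementary reductions $(W_\lambda,T_\lambda)$ lead from $Z$ to $W$. We use only that these steps are linearly ordered, with $W\subseteq T_\lambda$ and with $W_\lambda\subseteq T_\mu$ for $\lambda<\mu$, and that every $2$-cell outside $W$ is the $2$-cell of one of them.

\begin{definition}\label{weak}
The complex $X$ is \emph{weakly $H$-slim} \cite{bm} if some $H$-covering $Z\to X$ has an admissible preorder such that every $2$-cell $R$ has a simple $(R,\min R)$-elementary reduction $(W_R,T_R)$, with $W_R$ a simple reduction of $Z$. We add the words \emph{with taut reductions} if the pairs $(W_R,T_R)$ are taut. The steps between $W_R$ and $Z$ need not be taut.
\end{definition}

We begin by recording what this definition says about finitely many $2$-cells.

\begin{definition}
A \emph{layered complex} is a complex $L$ whose $2$-cells form a finite list $R_1,\dots,R_m$, together with edges $e_1,\dots,e_m$ satisfying the following conditions, where $L_i=L^{(1)}\cup R_1\cup\dots\cup R_i$.
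\begin{enumerate}
\item[(L1)] The edge $e_i$ belongs to $\partial R_i$, and to no $\partial R_j$ with $j<i$.
\item[(L2)] If $\partial_pR_i$ is homotopic in $L_{i-1}$ to $\gamma^n$, where $\gamma$ is a closed path in $\partial R_i$ and $n\geq1$, then $n=1$ and $\gamma$ crosses $e_i$ at least as many times as $\partial_pR_i$ does.
\end{enumerate}
\end{definition}

\begin{lemma}\label{layers}
Let $Z$ be as in Definition \ref{weak}, let $\F$ be a finite set of $2$-cells of $Z$, and let $R\in\F$ be such that $(W_R,T_R)$ is taut. There is a layered complex $L$ with the same $1$-skeleton and the same null-homotopic closed paths as $Z^{(1)}\cup\F$, in which $R$ keeps its attaching path and $(R,\min R)$ is one of the pairs $(R_i,e_i)$.
\end{lemma}

\begin{proof}
We number $\F$ from last to first. Suppose that $i$ cells are still unnumbered. Let $S$ be one of them, taking $S=R$ if possible. Among $(W_S,T_S)$ and the steps between $W_S$ and $Z$, let $(W_i,T_i)$ be the largest one whose $2$-cell is an unnumbered member of $\F$. Call this cell $R_i$, and call the edge of this step $e_i$. The other unnumbered cells lie in $T_i$, so in the end $R_1,\dots,R_{i-1}\subseteq T_i$. If $R_i=R$, then $(W_i,T_i)=(W_R,T_R)$.

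Let $Z_i=Z^{(1)}\cup R_1\cup\dots\cup R_i$. The complex $Z^{(1)}\cup T_i$ contains $Z_{i-1}$. It differs from $T_i\cup e_i$ only by vertices and edges, so it retracts onto the component of $T_i\cup e_i$ containing $\partial R_i$. Hence closed paths in $\partial R_i$ that are homotopic in $Z_{i-1}$ are homotopic in $T_i\cup e_i$.

Among the closed paths in $\partial R_i$ homotopic to $\partial_pR_i$ in $Z_{i-1}$, choose one, $w_i$, with the fewest crossings of $e_i$. For $R_i=R$, tautness allows us to take $w_i=\partial_pR$. Form $L$ by attaching $2$-cells to $Z^{(1)}$ along the paths $w_i$. By induction on $i$, the complexes $L_i$ and $Z_i$ define the same quotient of $\pi_1Z^{(1)}$. Since $(W_i,T_i)$ is an elementary reduction, $w_i$ crosses $e_i$, while $w_j$ lies in $T_i$ for $j<i$. This gives (L1). The simplicity of $(W_i,T_i)$ and the choice of $w_i$ give (L2).
\end{proof}

Let $K\to L$ be a map to a layered complex, and let $S$ be a $2$-cell of $K$ over $R_i$. The \emph{marked edges} of $S$ are the edges of $\partial S$ over $e_i$. We call $S$ \emph{clean} if $\partial_pS$ crosses each of them exactly once. The map is \emph{staggered} if, for each $i$, the $2$-cells over $R_i$ and the edges over $e_i$ can be totally ordered so that the first and the last marked edge of $S$ are both strictly increasing functions of $S$. This property passes to subcomplexes of $K$.

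\begin{lemma}\label{collapse}
Let $K\to L$ be staggered, with $K$ finite and connected and $\chi(K)>0$. Then $K$ is simply connected and all its $2$-cells are clean.
\end{lemma}

\begin{proof}
We argue by induction on the number of $2$-cells. If there are none, $K$ is a tree. Otherwise let $i$ be the largest index such that $K$ has a $2$-cell over $R_i$. Let $S$ be the last such cell and $e$ its last marked edge. By (L1), only cells over $R_i$ contain edges over $e_i$, so $S$ is the only $2$-cell containing $e$. Removing the open cells $S$ and $e$ does not change $\chi$, so some component $C$ of what remains has $\chi(C)>0$. By induction, $C$ is simply connected and its $2$-cells are clean.

Suppose first that $C$ has a $2$-cell over $R_i$. Let $S'$ be the first of these and $e'$ its first marked edge, which $\partial_pS'$ crosses once. Any other $2$-cell of $K$ containing $e'$ would lie over $R_i$, and would be $S$ or a cell of $C$. It would thus come after $S'$, and its first marked edge would come after $e'$, which is absurd. So $e'$ is a free face of $K$. We collapse the clean cell $S'$ through $e'$ and conclude by induction.

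Suppose now that $C$ has no $2$-cell over $R_i$, so that $C\cup e$ maps to $L_{i-1}$. If $e$ had only one end in $C$, then $\partial_pS$ would have a cyclic subpath $e^{\pm1}Pe^{\mp1}$ with $P$ a closed path in $C$. This subpath is null-homotopic in $C\cup e$, and deleting it would contradict (L2). Hence both ends of $e$ are in $C$, and $K=C\cup e\cup S$.

The class of $\partial_pS$ in $\pi_1(C\cup e)\cong\Z$ is its signed number $n$ of crossings of $e$. By (L2), applied to a constant path, $n\neq0$, and we orient $e$ so that $n>0$. In particular $e$ does not separate the graph $\partial S$, so some embedded cycle $\gamma$ of $\partial S$ crosses $e$ positively. Then $\partial_pS$ is homotopic to $\gamma^n$ in $C\cup e$. By (L2), $\partial_pS$ makes no more crossings of marked edges than $\gamma$, which crosses each of them at most once. Therefore $S$ is clean, and $K$ collapses onto $C$.
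\end{proof}

The next result takes the place of Howie's three theorems. We recall from \cite{st} that a map of graphs with finite connected domain factors as a sequence of folds followed by an immersion, that folds are $\pi_1$-surjective, and that immersions of graphs are $\pi_1$-injective.

\begin{proposition}\label{once}
Let $Z$ be as in Definition \ref{weak} and let $R$ be a $2$-cell with $(W_R,T_R)$ taut. Let $A\to Z$ be a map from a finite connected complex whose $2$-cells, if any, lie over $R$. Suppose that $H_1(A;\Q)$ is spanned by closed paths that become null-homotopic in $Z$. Then $\pi_1A\to\pi_1Z$ is trivial, and each $2$-cell of $A$ crosses each edge over $\min R$ at most once.
\end{proposition}

\begin{proof}
Choose finitely many such paths $\gamma_j$ that span $H_1(A;\Q)$, all based at one vertex $v$. Their null-homotopies involve finitely many $2$-cells. Applying Lemma \ref{layers} to these cells and $R$, we obtain a map $A\to L$ to a layered complex in which every $\gamma_j$ becomes null-homotopic.

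Write the image of each $\gamma_j$ in $\pi_1L^{(1)}$ as a product of conjugates $q(\partial_pR_i)^{\pm1}q^{-1}$. For each factor attach to $A$, at $v$, an arc mapped to $q$, with a polygon mapped to $R_i$ at its far end. This does not change the fundamental group. Now fold edges, keeping all $2$-cells, until the $1$-skeleton immerses in $L^{(1)}$. We obtain maps $A\to D\to L$, with $D$ finite and connected, such that $\pi_1A\to\pi_1D$ is onto and kills every $\gamma_j$. Thus $H_1(D;\Q)=0$.

Consider the factorizations $D\to K\to L$ in which the first map is onto and the second is staggered. The image of $D$ in $L$ provides one. No such $K$ has more vertices than $D$, so we may choose $K$ with as many vertices as possible. We claim that $H_1(K;\Q)=0$.

If not, $K$ has a $\Z$-covering $\bar K$, and $D\to K$ lifts to $\bar K$ because $H_1(D;\Q)=0$. Order the cells of $\bar K$ over $e_i$, and those over $R_i$, first by their images in $K$ and then, within each fibre, by the action of $\Z$. This makes $\bar K\to L$ staggered. Indeed, two $2$-cells with different images have their extreme marked edges compared in $K$, and translating a $2$-cell translates its first and last marked edges by the same amount. So the image $K'$ of $D$ in $\bar K$ gives another factorization. It maps onto $K$, hence bijectively on vertices by the choice of $K$. But then every closed path of $K$ lifts, edge by edge, to a closed path of $K'$. This is impossible in a nontrivial connected covering, and the claim follows.

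Therefore $\chi(K)>0$, and Lemma \ref{collapse} applies. Since $A\to L$ factors through $K$, the closed paths of $A$ become null-homotopic in $L$, and hence in $Z$. The $2$-cells of $A$ are clean because their images in $K$ are.
\end{proof}

The following result is \cite[Corollary 5.6]{hw}. For completeness we include the argument of Helfer and Wise, which is short when carried out in the universal cover.

\begin{proposition}\label{npi}
A slim complex $X$ has non-positive immersions.
\end{proposition}

\begin{proof}
Let $Y\to X$ be an immersion, with $Y$ finite and connected and $\chi(Y)>0$. Lift it to the universal covers and pull the preorder back to $\tilde Y$. Each $2$-cell $S$ of $\tilde Y$ then has a least edge $\min S$, which it crosses once. Two cells with the same least edge have the same image in $\tilde X$, so they coincide by local injectivity along that edge. Thus the preorder on $\tilde Y$ is admissible.

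It follows that removing from $Y$ all $2$-cells and the images of all edges $\min S$ leaves a graph of Euler characteristic $\chi(Y)>0$. Some component of this graph is a tree, and it lifts to a finite tree $I\subseteq\tilde Y$. The set $E$ of edges of $\tilde Y$ with exactly one end in $I$ is finite and consists of edges of the form $\min S$. If $E$ is nonempty, take a maximal element $\min S$. The closed path $\partial_pS$ makes an even number of crossings of $E$, and only one of $\min S$. So it contains a larger edge of $E$, a contradiction.

Hence $I$ contains every vertex of $\tilde Y$. Since $I$ embeds in $Y$, we get $\tilde Y=Y$. By \eqref{triangular}, a $2$-cell $S$ with $\min S$ minimal has this edge as a free face. Removing such pairs one at a time collapses $Y$ onto $I$.
\end{proof}

\begin{thm}\label{main}
Let $X$ be a connected $2$-complex which is weakly $H$-slim with taut reductions. Then $X$ is slim and has non-positive immersions.
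\end{thm}

\begin{proof}
We may assume that $X$ has a $2$-cell. Let $Z$ be the given $H$-covering, let $\rho:\tilde X\to Z$ be its universal cover, and regard $N=\pi_1Z$ as a normal subgroup of $G=\pi_1X$.

The group $N$ is left-orderable. This is clear if $G$ is. In general, let $B\leq N$ be a finitely generated subgroup that does not map onto $\Z$, and let $A\to Z$ be a map from a finite connected graph such that $\pi_1A$ has image $B$. As $H_1(B;\Q)=0$, the kernel of $\pi_1A\to B$ spans $H_1(A;\Q)$, so $B=1$ by Proposition \ref{once}. Thus $N$ is locally indicable, and hence left-orderable \cite{bh}.

Fix a left order on $N$ and a lift $\tilde a$ of each edge $a$ of $X$. Write $g\tilde a\lhd g'\tilde a$ when $g^{-1}g'$ is a positive element of $N$. This relation is $G$-invariant and, since $N$ is normal, it totally orders the fibre of $\rho$ over each edge. Define a $G$-invariant partial order on the edges of $\tilde X$ by
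\[
x<y\quad\Longleftrightarrow\quad\rho(x)<\rho(y)\ \text{ or }\ x\lhd y .
\]
A $2$-cell $\tilde R$ over $R$ has a least edge $\min\tilde R$, namely the $\lhd$-first of its edges over $\min R$. It crosses this edge exactly once, by Proposition \ref{once} applied to the subcomplex $A=\tilde R\cup\partial\tilde R$ of the simply connected complex $\tilde X$.

Finally, suppose that $\min\tilde R_1=\min\tilde R_2$. Then the two cells have the same image in $Z$, so $\tilde R_2=g\tilde R_1$ with $g\in N$. By invariance $g$ fixes $\min\tilde R_1$, so $g=1$. Therefore $X$ is slim, and Proposition \ref{npi} completes the proof.
\end{proof}

\begin{remark}\label{sharp}
The proof in \cite{bm} depends on the assertion that a lift of $R$ to $\tilde X$ crosses each lift of $e=\min R$ at most once \cite[Corollary 2.8]{bm}. This holds if and only if $(W_R,T_R)$ is taut. One direction follows from Proposition \ref{once}. For the other, suppose that the pair is not taut. By the normal form theorem for free products, $\partial_pR$ then has a cyclic subpath $e^{\pm1}Pe^{\mp1}$ with $P$ null-homotopic in $T_R$, and every lift of this subpath crosses a lift of $e$ twice.
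\end{remark}

\section{Non-positive immersions and generalized Wirtinger presentations}\label{secwirt}

Let $\pe=\langle a_1,\dots,a_n\mid r_1,\dots,r_k\rangle$ present a group $G$, and let $\kp$ be its $2$-complex. In \cite{bm}, $\pe$ is called a generalized Wirtinger presentation when its relators are cyclically reduced and $H_1(G)\cong\Z^{n-k}\neq0$. Let $\varphi:G\to\Z$ be onto and non-negative on the generators, and let $Z$ be the corresponding covering of $\kp$. Its vertices are the integers. We write $x^{(j)}$ for the lift of a generator $x$ that starts at $j$, and $R_i^{(j)}$ for the lift of the $2$-cell of $r_i$ whose lowest vertex is $j$.

The multiset of minima $m_\varphi(r_i)$ of \cite{bm0,bm} has one copy of $x$ for each crossing of $x^{(0)}$ by $\partial_pR_i^{(0)}$, and the copy carries the sign of the crossing. The relators are \emph{weakly concatenable} if, after renumbering them, each $m_\varphi(r_i)$ contains a generator $x_i$ that is absent from $m_\varphi(r_1),\dots,m_\varphi(r_{i-1})$ and whose signs in $m_\varphi(r_i)$ have nonzero sum. According to \cite[Theorem 3.4]{bm}, this condition implies non-positive immersions for generalized Wirtinger presentations. The following example contradicts both that statement and \cite[Theorem 2.10]{bm}.

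\begin{example}\label{counter}
Let $\pe=\langle a,b,t\mid r_1,r_2\rangle$, where
\[
r_1=b,\qquad r_2=a^{-2}bababab .
\]
The exponent sum of $a$ in $r_2$ is $1$, so $G=\langle t\rangle\cong\Z$, which is left-orderable. Let $\varphi(t)=1$. Then $\pe$ is a generalized Wirtinger presentation, and it is weakly concatenable with $x_1=b$ and $x_2=a$.

The covering $Z$ is the universal cover. It is a line with a copy of the complex of $\langle a,b\mid r_1,r_2\rangle$ attached at each integer. The relations $a^{(j)}<b^{(j)}$ define an admissible order. Remove from $Z$ first $R_2^{(j)}$ and $a^{(j)}$, and then $R_1^{(j)}$ and $b^{(j)}$. At each step the signed number of crossings of the removed edge is $1$, so both steps are simple elementary reductions. Thus $\kp$ is weakly $\Z$-slim. It is not slim, because $R_2^{(j)}$ has just two edges and crosses them five and four times.

Now let $a$ and $b$ act on the right on $\{1,2,3,4\}$ as $(2\,3\,4)$ and $(1\,2)$. Then $ab$ acts as $(1\,2\,3\,4)$. The word $r_2$ is freely equal to $a^{-3}(ab)^4$, so it acts trivially. This transitive action defines a connected four-sheeted covering of the complex of $\langle a,b\mid r_2\rangle$, in which the $b$-edges at the vertices $3$ and $4$ are loops. Attach a disc to each of these two loops and map it to the $2$-cell of $r_1$. The resulting complex $Y$ immerses in $\kp$, and
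\[
\chi(Y)=4-8+(4+2)=2 .
\]
So $\kp$ does not have non-positive immersions. Tautness fails because of the subword $a^{-1}ba$ of $r_2$.
\end{example}

The example is modelled on the presentation $\langle a,b\mid b,\ bab^{-1}a^{-2}\rangle$ of Blufstein and Minian, whose complex does have non-positive immersions \cite{blm}. A condition on signs restores tautness.

\begin{thm}\label{wirt}
Suppose that the relators of $\pe$ are weakly concatenable and that, for each $i$, all copies of $x_i$ in $m_\varphi(r_i)$ have the same sign. If $H_1(G)\cong\Z^{n-k}$, or if each $x_i$ occurs only once in $m_\varphi(r_i)$, then $\kp$ is slim and has non-positive immersions.
\end{thm}

\begin{proof}
We follow the construction in \cite[Proposition 3.3]{bm}. Order the generators so that $x_k<\dots<x_1$ come first, and order the edges $x^{(j)}$ by $j$ and then by $x$. Then $\min R_i^{(j)}=x_i^{(j)}$, so this order is admissible. For an edge $e$, let $W_e$ (respectively $T_e$) be the largest subcomplex of $Z$ all of whose edges are $\geq e$ (respectively $>e$). Then $W_e$ is $T_e\cup e\cup R$ if $e=\min R$ for some $R$, and is $T_e\cup e$ otherwise.

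Suppose that $e=\min R$. All crossings of $e$ by $\partial_pR$ have the same sign, and their signed number is a homotopy invariant in $T_e\cup e$. Hence $(W_e,T_e)$ is a taut elementary reduction, and it is simple if there is only one crossing.

It is also simple if $H_1(G)\cong\Z^{n-k}$. Otherwise $\partial_pR$ is a $q$-th power in $T_e\cup e$ for some prime $q$, and $R$ together with a $2$-chain of $T_e$ gives a nonzero $2$-cycle of $Z$ modulo $q$. But the second boundary map of $Z$ is given by a $k\times n$ matrix over $\mathbb{F}_q[s^{\pm1}]$ whose value at $s=1$ has rank $k$. So it has a nonzero $k\times k$ minor and is injective.

The pairs $(W_f,T_f)$ with $f<e$ now exhibit $W_e$ as a simple reduction of $Z$, and Theorem \ref{main} applies.
\end{proof}

The sign condition holds, for instance, in \cite[Examples 3.1 and 3.5]{bm}.

\section{Adian presentations and LOGs}\label{secadian}

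In an Adian presentation $\pe=\langle a_1,\dots,a_n\mid u_1=v_1,\dots,u_k=v_k\rangle$, the words $u_i$ and $v_i$ are positive and nonempty. The graph $T(\pe)$ has the generators as vertices and, for each $i$, an edge joining the first letters of $u_i$ and $v_i$. The graph $I(\pe)$ is defined in the same way from the last letters. We recover \cite[Theorem 4.1]{bm}, without its hypothesis on homology.

\begin{corollary}
Let $\pe$ be an Adian presentation in which $u_i$ and $v_i$ have equal length for every $i$. If $T(\pe)$ or $I(\pe)$ is a forest, then $\kp$ is slim and has non-positive immersions.
\end{corollary}

\begin{proof}
Reversing all the edges of $\kp$ exchanges the two graphs, so we may suppose that $T(\pe)$ is a forest. Let $\varphi$ send every generator to $1$. Then $m_\varphi(u_iv_i^{-1})$ consists of one copy of each end of the $i$-th edge of $T(\pe)$. The edges of a finite forest can be listed so that each has an end lying on no earlier edge. We take these ends as the $x_i$ and apply Theorem \ref{wirt}.
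\end{proof}

The relations of a labelled oriented graph (LOG) have the form $xy=yz$, so its presentation is of this type. In particular, the result on labelled oriented trees and forests in \cite[Corollary 4.3]{bm} holds as stated.

\end{document}
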